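\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\sph}{\mathbb{S}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[The 1D Bianchi--Egnell inequality at every spectral level]{The one-dimensional Bianchi--Egnell inequality at every spectral level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $s\in(0,\frac12)$ and $p=\frac{2}{1-2s}$, the sharp Sobolev inequality on the circle reads $\|u\|_p^2\le\sum_n\alpha(|n|)|\hat u(n)|^2$, where $\alpha$ is a quotient of Gamma functions. We prove that $\alpha(|n|)$ can be replaced by $\alpha(|n|/k)$ whenever the first $k-1$ moments of $|u|^p$ vanish, and we find all optimizers. This is the fractional counterpart of the inequalities of Osgood--Phillips--Sarnak and Widom. We also give a version without moment conditions.

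It follows that each positive eigenvalue $1-\alpha(1)/\alpha(k)$ of the Hessian of the Sobolev deficit is the best constant in a global stability inequality. K\"onig's local bound for the Bianchi--Egnell quotient is the case $k=2$ of a bound which holds for every $k$. For $k=2$ we strengthen the global bound conjectured by K\"onig and proved by Fang, by replacing the nearest bubble with the bubble at the conformal barycenter. For large $k$ we show that the analogue of K\"onig's conjecture is false.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s\in(0,\frac12)$ and $p=\frac2{1-2s}$. By Lieb's theorem \cite{Li}, the nonzero optimizers of the sharp Sobolev inequality
\[
\|(-\Delta)^{s/2}f\|_{L^2(\R)}^2\ge S_s\|f\|_{L^p(\R)}^2,\qquad f\in\dot H^s(\R),
\]
form the set $\mathcal B$ of \emph{bubbles}, that is, of multiples, translates and dilates of $(1+x^2)^{-1/p}$. The stability theorem of Bianchi and Egnell \cite{BiEg}, in the fractional version of \cite{ChFrWe}, states that the quotient
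\[
\mathcal Q(f)=\frac{\|(-\Delta)^{s/2}f\|_{L^2(\R)}^2-S_s\|f\|_{L^p(\R)}^2}{\dist_{\dot H^s(\R)}(f,\mathcal B)^2}
\]
has a positive infimum. Its smallest limit along normalized sequences approaching $\mathcal B$ is $c_{BE}^{\rm loc}(s)=\frac{4s}{3+2s}$.

In dimensions $d\ge2$ the corresponding quotient drops below its local constant \cite{Ko1}. K\"onig \cite[Theorem 1]{Ko2} found that on the line, by contrast, $\mathcal Q\ge c_{BE}^{\rm loc}(s)$ in a neighborhood of $\mathcal B$. He conjectured that this bound is global and never attained. The conjecture was proved by Peteranderl, Wei and Wu \cite{PeWeWu} for $s$ close to $\frac12$, and by Fang \cite{Fa} for all $s$.

These results concern the lowest positive eigenvalue of the Hessian of the deficit. We shall prove a sharp global inequality for each of its positive eigenvalues. To state it we pass to the circle $\sph$ with the measure $d\theta/2\pi$ (see Section \ref{sec circle}). Put
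\[
\alpha(\nu)=\frac{\Gamma(\frac12-s)}{\Gamma(\frac12+s)}\,\frac{\Gamma(\nu+\frac12+s)}{\Gamma(\nu+\frac12-s)}\quad(\nu\ge0),
\qquad \|u\|^2=\sum_{n\in\Z}\alpha(|n|)|\hat u(n)|^2 .
\]
The deficit and the Bianchi--Egnell quotient become
\[
\delta(u)=\|u\|^2-\|u\|_p^2,\qquad \mathcal E(u)=\frac{\delta(u)}{\dist(u,\mathcal M)^2},
\]
where $\mathcal M$ is the image of $\mathcal B$ and distances are taken in the norm $\|\cdot\|$. Let $E_{\le k}$ be the space of trigonometric polynomials of degree at most $k$. The second variation of $\delta$ at $1\in\mathcal M$ is diagonal in the Fourier basis, and its positive eigenvalues are
\begin{equation}\label{ck}
c_k:=\lim_{\eps\to0}\frac{\delta(1+\eps\cos k\theta)}{\|\eps\cos k\theta\|^2}=1-\frac{\alpha(1)}{\alpha(k)},\qquad k\ge2 .
\end{equation}
In particular $c_2=c_{BE}^{\rm loc}(s)$. The eigenvalue $c_k$ is the lowest one on the class
\[
X_k=\Big\{u\in H^s(\sph)\,:\,\int_{\sph}e^{in\theta}|u|^p=0\ \text{ for }1\le n\le k-1\Big\}.
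\]
Note that $X_1=H^s(\sph)$ and that every function has a conformal image in $X_2$. Thus the case $k=2$ puts no restriction on $f$ in $\mathcal Q(f)$.

\begin{theorem}\label{thm main}
Let $s\in(0,\frac12)$ and let $k\ge1$ be an integer. Every $u\in X_k$ satisfies
\begin{equation}\label{main}
\|u\|_p^2\le\sum_{n\in\Z}\alpha\Big(\frac{|n|}{k}\Big)|\hat u(n)|^2 .
\end{equation}
Equality holds if and only if
\begin{equation}\label{kbubble}
u(\theta)=c\,\big(1-\beta\cos k(\theta-\theta_0)\big)^{-1/p},\qquad c,\theta_0\in\R,\quad \beta\in[0,1).
\end{equation}
In particular, for $k\ge2$,
\begin{equation}\label{stab k}
\delta(u)\ge c_k\dist(u,E_{\le k-1})^2\qquad\text{for all }u\in X_k .
\end{equation}
The constant $c_k$ is optimal, and equality in \eqref{stab k} holds only for constant $u$.
\end{theorem}

For $c>0$, the $p$-th power of \eqref{kbubble} is the sum of the $p$-th powers of $k$ equal bubbles centered at the vertices of a regular $k$-gon. If $c\beta\ne0$, its Fourier coefficients at all multiples of $k$ are nonzero. Hence no weight in \eqref{main} with $n\in k\Z$ can be lowered while the others are kept.

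The moment conditions can be removed. For $\sigma\in L^1(\sph)$, let $T_k(\sigma)=(\hat\sigma(j-l))_{j,l=1}^k$ be the Toeplitz matrix of size $k$.

\begin{theorem}\label{thm toeplitz}
Let $s\in(0,\frac12)$ and $k\ge1$. For all $0\le\sigma\in L^1(\sph)$ and all $u\in H^s(\sph)$,
\begin{equation}\label{toeplitz}
\int_{\sph}\sigma^{2s}u^2\le\|T_k(\sigma)\|_{\rm op}^{2s}\sum_{n\in\Z}\alpha\Big(\frac{|n|}{k}\Big)|\hat u(n)|^2 .
\end{equation}
\end{theorem}

With $\sigma=|u|^p$ the left side is $\|u\|_p^p$. So \eqref{toeplitz} is a refined Sobolev inequality for arbitrary $u$, which reduces to \eqref{main} on $X_k$.

We now return to the Bianchi--Egnell quotient. Following \cite[Section 4]{Ko2}, we also consider the modified quotient
\[
\widetilde{\mathcal E}(u)=\frac{\delta(u)}{\|u-\hat u(0)\|^2}\le\mathcal E(u),
\]
whose denominator is the squared distance to the constants.

\begin{theorem}\label{thm BE}
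Let $s\in(0,\frac12)$.
\begin{enumerate}
\item[(i)] Every nonconstant $u\in X_2$ satisfies $\mathcal E(u)\ge\widetilde{\mathcal E}(u)>c_2=c_{BE}^{\rm loc}(s)$.
\item[(ii)] For every $k\ge2$ there is $\eps_k>0$ such that $\mathcal E(u)\ge\widetilde{\mathcal E}(u)>c_k$ for all nonconstant $u\in X_k$ with $\dist(u,\mathcal M)\le\eps_k\|u\|$.
\item[(iii)] For all sufficiently large $k$ there is $u\in X_k$ with $\mathcal E(u)<c_k$.
\end{enumerate}
The constants in {\rm(i)} and {\rm(ii)} are optimal for both quotients.
\end{theorem}

Part (i) contains K\"onig's theorem and his conjecture. It shows in addition that the sharp constant is unchanged if the nearest bubble is replaced by the bubble centered at the conformal barycenter of $|u|^p$. Part (ii) extends K\"onig's theorem to every level. By part (iii), his conjecture does not extend to every level, and $E_{\le k-1}$ cannot in general be replaced by $\mathcal M$ in \eqref{stab k}. We do not know the smallest $k$ for which (iii) occurs.

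Let us compare with earlier work. For $2\pi/k$-periodic $u$, inequality \eqref{main} is the Sobolev inequality in the variable $k\theta$. For $k=2$ this is the angle-doubling argument of \cite[Lemma 5.1]{PeWeWu}. Fang \cite{Fa} treats functions without symmetry by selecting a special conformal image through a degree argument. For that image he obtains an inequality like \eqref{main} with $k=2$, with the same weights at even frequencies and different ones at odd frequencies. For $2<p<3$ this step uses a table of numerical verifications. His normalization is not the barycentric one, and neither paper treats $k\ge3$. We do not use their results.

If one inserts $u=e^{v/p}$ in \eqref{main}, with $v$ smooth, and lets $p\to\infty$, one recovers
\[
\log\int_{\sph}e^v\le\hat v(0)+\frac1k\sum_{n\ge1}n|\hat v(n)|^2
\qquad\text{if }\int_{\sph}e^{in\theta}e^v=0\ \text{ for }1\le n\le k-1 .
\]
This is due to Osgood, Phillips and Sarnak \cite{OsPhSa} for $k=2$. Widom \cite{Wi} derived it for all $k$ from Szeg\H o's theory of Toeplitz determinants \cite{GrSz}. Its case $k=2$ is the starting point of the perturbative proof in \cite{PeWeWu}.

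That moment conditions improve Sobolev inequalities was discovered by Aubin \cite{Au}, and higher moments were studied by Chang and Hang \cite{ChHa} and by Hang and Wang \cite{HaWa}. For recent sharp results of this type on higher-dimensional spheres, see \cite{FrJiWaXi,WeYaYe,ZhZo}. Explicit lower bounds for the stability constant in higher dimensions go back to \cite{DoEsFiFrLo}.

\section{The Bianchi--Egnell inequality on $\sph$}\label{sec circle}

\textit{Notation and conventions.} Functions in $H^s(\sph)$ are real-valued. Integrals over $\sph$, the norms $\|\cdot\|_q$ and the scalar product $(\cdot,\cdot)$ refer to $d\theta/2\pi$. We abbreviate
\[
a=\frac1p=\frac12-s,\qquad\lambda=a(1-a),
\]
so that $\alpha(0)=1$, $\alpha(1)=\frac{1-a}{a}=p-1$ and $\frac{\alpha(2)}{\alpha(1)}=\frac{2-a}{1+a}$. We write $L_k$ for the Fourier multiplier $\alpha(|n|/k)$. The unit disc is $\D$, its Lebesgue measure is $d^2z$, and $\partial=\partial/\partial z$, $\db=\partial/\partial\bar z$.

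We recall some standard facts \cite{Li,Be}; they are collected in this normalization in \cite[Section 2]{PeWeWu}. The substitution $x=\tan\frac\theta2$, $u(\theta)=(\pi(1+x^2))^af(x)$ gives $\|u\|_p=\|f\|_{L^p(\R)}$ and $S_s\|u\|^2=\|(-\Delta)^{s/2}f\|^2_{L^2(\R)}$. Hence $\mathcal E(u)=\mathcal Q(f)$. In terms of the Poisson kernel $K_b(\theta)=(1-|b|^2)/|e^{i\theta}-b|^2$,
\[
\mathcal M=\{cK_b^a: c\ne0,\ b\in\D\},\qquad L_1K_b^a=K_b^{1-a},\qquad \|K_b^a\|=\|K_b^a\|_p=1 .
\]
Projecting onto the lines which make up $\mathcal M$, we get
\begin{equation}\label{dist}
\dist(u,\mathcal M)^2=\|u\|^2-m(u)^2,\qquad m(u):=\sup_{b\in\D}|(u,K_b^{1-a})| .
\end{equation}
The maps $u\mapsto|\Psi'|^a\,u\circ\Psi$, with $\Psi$ an automorphism of $\D$, preserve $\|\cdot\|$, $\|\cdot\|_p$ and $\mathcal M$. Every atomless probability measure on $\sph$ can be moved by such a $\Psi$ to one with center of mass $0$ \cite{DoEa}. So every $u$ has an image in $X_2$. Since $\int_{\sph}e^{i\theta}K_b=b$, the only bubbles in $X_2$ are constants.

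We shall need two elementary lemmas.

\begin{lemma}\label{lem alpha}
For $k\ge2$, the function $\nu\mapsto\alpha(\nu/k)/\alpha(\nu)$ is strictly decreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
The integral formula for $\psi=\Gamma'/\Gamma$ gives, for $\nu>0$,
\[
\frac{\nu\alpha'(\nu)}{\alpha(\nu)}=\nu\big(\psi(\nu+\tfrac12+s)-\psi(\nu+\tfrac12-s)\big)
=\int_0^\infty e^{-t}\,\frac{\sinh(st/\nu)}{\sinh(t/(2\nu))}\,dt .
\]
As $s<\frac12$, the function $\tau\mapsto\sinh(s\tau)/\sinh(\tau/2)$ is strictly decreasing. So $\nu\alpha'/\alpha$ is strictly increasing, which implies the claim.
\end{proof}

\begin{lemma}\label{lem m}
The set $\{K_b^{1-a}:b\in\D\}$ is relatively compact in $L^1(\sph)$. If $\eta$ is orthogonal to $E_{\le1}$ and $\|\eta\|_\infty$ is small enough, then $m(1+\eta)=1$.
\end{lemma}

\begin{proof}
As $|b|\to1$, the functions $K_b^{1-a}$ tend to zero in measure and are bounded in $L^{1/(1-a)}$. So they tend to zero in $L^1$, which gives the first claim. The integral $\int_{\sph}K_b^{1-a}$ equals $1-\lambda|b|^2+O(|b|^3)$ near $b=0$, and it is less than $1$ for $b\ne0$ by Jensen's inequality. Hence it is at most $1-c|b|^2$ on $\D$, for some $c>0$. The Taylor polynomial of order one of $b\mapsto K_b^{1-a}$ at $0$ has values in $E_{\le1}$, so $|(\eta,K_b^{1-a})|\le C|b|^2\|\eta\|_\infty$. The second claim follows.
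\end{proof}

\section{Proof of Theorems \ref{thm main} and \ref{thm toeplitz}}

Call $\sigma\in L^1(\sph)$ \emph{admissible} if $\sigma\ge0$, $\int_{\sph}\sigma=1$ and $\hat\sigma(n)=0$ for $1\le n\le k-1$. Our goal is the operator inequality $L_k\ge\sigma^{2s}$ for admissible $\sigma$.

We extend $u$ to an eigenfunction of the hyperbolic Laplacian, as in \cite{GrZw,ChGo}, but on the $k$-fold branched cover of the disc. We extend $\sigma$ by its Schur function, as in the theory of orthogonal polynomials \cite[Section 1.3]{Si}. Then we complete a square against a vector field, as in the classical ground state substitution. The new point is the construction of this vector field from the Schur function.

\subsection{The extensions of $u$ and $\sigma$}

For $\nu\ge0$ and $0\le t<1$, put
\[
h_\nu(t)=\gamma_\nu(1-t)^a\,{}_2F_1(a,a+\nu;1+\nu;t),\qquad
\gamma_\nu=\frac{\Gamma(1+\nu-a)}{\Gamma(1-a)\Gamma(1+\nu)}\in(0,1].
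\]
The hypergeometric equation is equivalent to
\begin{equation}\label{ode h}
t\,h_\nu''+(1+\nu)h_\nu'=-\lambda(1-t)^{-2}h_\nu .
\end{equation}
The connection formula \cite[15.3.6]{AbSt} gives, for $y$ close to $0$,
\begin{equation}\label{connection}
h_\nu(1-y)=C_1y^af_1(y)-C_2\,\alpha(\nu)\,y^{1-a}f_2(y).
\end{equation}
Here $f_1,f_2$ depend on $\nu$ and are analytic with $f_1(0)=f_2(0)=1$, and
\begin{equation}\label{C1C2}
C_1=\frac{\Gamma(2s)}{\Gamma(1-a)^2},\qquad C_2=\frac{\Gamma(1-2s)}{2s\,\Gamma(a)^2},\qquad 2sC_1C_2=\frac{\cot\pi s}{2\pi}.
\end{equation}

For $u\in H^s(\sph)$ we define the real function
\begin{equation}\label{U}
U(re^{i\theta})=\sum_{n\in\Z}\hat u(n)\,r^{|n|}e^{in\theta}\,h_{|n|/k}(r^{2k}).
\end{equation}
The Taylor coefficients of the hypergeometric functions lie in $[0,1]$. So the series converges locally uniformly in $\D$ with all its derivatives. Write $\zeta=z^k$. By \eqref{ode h},
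\begin{equation}\label{pde U}
\partial\db U=-\lambda e_1U\quad\text{in }\D,\qquad e_1:=\frac{|\zeta'|^2}{(1-|\zeta|^2)^2}.
\end{equation}

Now let $\sigma$ be admissible and put $F(z)=1+2\sum_{n\ge k}\hat\sigma(n)z^n$. Then $\re F$ is the Poisson integral of $\sigma$, and so it is positive. Thus $(F-1)/(F+1)$ maps $\D$ to $\D$ and vanishes to order at least $k$ at $0$. By the Schwarz lemma there is a holomorphic $g$ with $|g|\le1$ and
\begin{equation}\label{g}
F=\frac{1+\zeta g}{1-\zeta g}.
\end{equation}
This is the only use of the moment conditions in this section. In fact $|g|<1$ in $\D$. Otherwise $g$ would be a unimodular constant, and $\re F$ would have boundary value $0$ almost everywhere. We set
\[
w=\frac{(1-|\zeta|^2)(1-|g|^2)}{|1-\zeta g|^2}=1-\Big|\frac{g-\bar\zeta}{1-\zeta g}\Big|^2\in(0,1],
\qquad e_2=\frac{|g'|^2}{(1-|g|^2)^2},
\]
and
\[
\xi_1=\zeta'\Big(\frac{g}{1-\zeta g}-\frac{\bar\zeta}{1-|\zeta|^2}\Big),\qquad
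\xi_2=g'\Big(\frac{\zeta}{1-\zeta g}-\frac{\bar g}{1-|g|^2}\Big).
\]
The first term in each bracket is holomorphic. The first bracket equals $\frac{g-\bar\zeta}{(1-\zeta g)(1-|\zeta|^2)}$, and similarly for the second. Therefore
\begin{equation}\label{xi}
\partial\log w=\xi_1+\xi_2,\qquad \db\xi_j=-e_j,\qquad|\xi_j|^2=(1-w)e_j\qquad(j=1,2).
\end{equation}

\subsection{The vector field}

For the moment we regard $w\in(0,1]$ as an independent variable. We write $x=1-w$, and a dot denotes $w\frac{d}{dw}$. Let $\varphi(w)=h_0(1-w)>0$ and define
\[
A=\frac{\dot\varphi}{\varphi},\qquad N=-\dot A,\qquad
B=\frac1{\varphi^2}\int_0^w\varphi(t)^2N(t)\,\frac{dt}{t},\qquad G=B-x(\dot B+B^2).
\]
Equation \eqref{ode h} becomes $x\ddot\varphi-\dot\varphi+\lambda\varphi=0$. From this and the definition of $B$,
\begin{equation}\label{riccati}
x(\dot A+A^2)=A-\lambda,\qquad \dot A+\dot B+2AB=0 .
\end{equation}
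The function $\varphi$ is analytic at $w=1$, so $A(1)=\lambda$. By \eqref{connection},
\begin{equation}\label{A asympt}
A(w)=a-2s\frac{C_2}{C_1}w^{2s}+o(w^{2s})\qquad\text{as }w\to0 .
\end{equation}

\begin{lemma}\label{lem ode}
The integral defining $B$ converges, and on $(0,1]$ we have
\[
0<N\le B\le A<\tfrac12,\qquad G\ge B^2>0 .
\]
\end{lemma}

\begin{proof}
Differentiating the first equation in \eqref{riccati} gives $x\dot N=(1+w-2xA)N-wA^2$. This is equivalent to
\[
\frac{d}{dw}\Big(\frac{x^2\varphi^2N}{w}\Big)=-x\,q(w),\qquad q:=\frac{A^2\varphi^2}{w}.
\]
Integrating from $w$ to $1$, we find
\begin{equation}\label{N formula}
\frac{\varphi^2N}{w}=\int_0^1\tau\,q(1-x\tau)\,d\tau .
\end{equation}
Since $q\ge0$ and $q(1)>0$, we get $N>0$. Hence $A$ decreases from $a$ to $\lambda$, and $\varphi$ is increasing. It follows that the integral defining $B$ converges and that
\[
0<B\le\int_0^wN(t)\,\frac{dt}t=a-A\le a-\lambda=a^2\le\lambda\le A\le a<\tfrac12 .
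\]
Next, $\dot q/q=-2N/A+2A-1<0$. By \eqref{N formula}, the function $\varphi^2N/w$ is therefore decreasing. So its integral over $(0,w)$ is at least $\varphi(w)^2N(w)$, which means that $B\ge N$. Finally, since $\dot B=N-2AB$,
\[
G=B-xN+xB(2A-B)\ge wB+xB^2\ge B^2 .\qedhere
\]
\end{proof}

From now on $A,B,N,G$ are evaluated at $w=w(z)$. They are smooth functions on $\D$. We define
\begin{equation}\label{YH}
Y=A\xi_1+B\xi_2,\qquad H=\big(|\partial U-YU|^2+Ge_2U^2\big)^{1/2}.
\end{equation}

\begin{lemma}\label{lem div}
In $\D$ we have $\re\db\big(U(\partial U-YU)\big)=H^2$.
\end{lemma}

\begin{proof}
By \eqref{xi}, $\db Y=(\dot A\xi_1+\dot B\xi_2)(\bar\xi_1+\bar\xi_2)-Ae_1-Be_2$. Together with \eqref{riccati} this gives
\begin{align*}
\re\db Y+|Y|^2&=\big(x(\dot A+A^2)-A\big)e_1+\big(x(\dot B+B^2)-B\big)e_2\\
&\qquad+(\dot A+\dot B+2AB)\re(\xi_1\bar\xi_2)\\
&=-\lambda e_1-Ge_2 .
\end{align*}
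Since $U$ is real and satisfies \eqref{pde U},
\begin{align*}
\re\db\big(U(\partial U-YU)\big)&=|\partial U|^2-\lambda e_1U^2-2U\re(Y\,\overline{\partial U})-U^2\re\db Y\\
&=|\partial U-YU|^2-\big(\lambda e_1+\re\db Y+|Y|^2\big)U^2=H^2.\qedhere
\end{align*}
\end{proof}

\subsection{The operator inequality}

\begin{proposition}\label{prop key}
Let $\sigma$ be admissible and $u\in H^s(\sph)$. Then
\begin{equation}\label{key}
(u,L_ku)-\int_{\sph}\sigma^{2s}u^2\ge\frac{2\tan\pi s}{k}\int_\D H^2\,d^2z .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $u$ is a trigonometric polynomial and that $g$ is holomorphic, with $|g|<1$, near $\overline\D$. We show that \eqref{key} is then an equality. By Lemma \ref{lem div} and Green's formula,
\begin{equation}\label{green}
\int_{|z|<r}H^2\,d^2z=\pi\int_{\sph}U\,\re\big(z\partial U-zYU\big)\Big|_{z=re^{i\theta}} .
\end{equation}
Put $y=1-r^{2k}$ and let $r\to1$. All estimates below are uniform in $\theta$. We have
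\[
\re(z\partial U)=-k(1-y)\partial_yU,\qquad z\xi_1=-\frac{k(1-y)}y+O(1),\qquad z\xi_2=O(1).
\]
Since $A$ and $B$ are bounded, the integrand on the right side of \eqref{green} equals
\begin{equation}\label{integrand}
\frac{k(1-y)}{y}\,U\,(AU-y\partial_yU)+O(U^2).
\end{equation}
By \eqref{connection}, and because $r^{|n|}=(1-y)^{|n|/(2k)}$ is analytic in $y$,
\[
U=C_1y^au+O(y^{1-a}),\qquad aU-y\partial_yU=2sC_2\,y^{1-a}L_ku+O(y^{1+a}).
\]
On the circle, $\sigma=\re F=(1-|g|^2)/|1-\zeta g|^2$. Hence $w=y\sigma(\theta)(1+O(y))$, and \eqref{A asympt} gives
\[
(A-a)U=-2sC_2\,y^{1-a}\sigma^{2s}u+o(y^{1-a}).
\]
So \eqref{integrand} converges uniformly to $2skC_1C_2\,(uL_ku-\sigma^{2s}u^2)$. By \eqref{C1C2}, this proves equality in \eqref{key}.

In the general case, let $u_j$ be the partial Fourier sums of $u$, let $r_j\uparrow1$, and put $\sigma_j(\theta)=\re F(r_je^{i\theta})$. Then $\sigma_j$ is admissible, and \eqref{g} associates with it the function $g_j(z)=r_j^kg(r_jz)$. So the first step applies to $(u_j,\sigma_j)$. We have $u_j\to u$ in $H^s$, hence in $L^p$. Also $\sigma_j\to\sigma$ in $L^1$, hence $\sigma_j^{2s}\to\sigma^{2s}$ in $L^{1/(2s)}$. As $2s+\frac2p=1$, the left side of \eqref{key} converges. Finally, $U_j\to U$ and $g_j\to g$ in $C^1_{\rm loc}(\D)$, so $H_j\to H$ pointwise. Fatou's lemma completes the proof.
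\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
We may assume $\|u\|_p=1$. Then $\sigma=|u|^p$ is admissible and $\sigma^{2s}u^2=|u|^p$. So \eqref{main} follows from \eqref{key}.

Suppose that equality holds. Then $H\equiv0$. By \eqref{U}, $U$ is nonzero on some open set. Since $G>0$, the derivative $g'$ vanishes there, and so $g$ is constant. Then $\xi_2=0$ and $Y=\partial\log\varphi(w)$. The equation $\partial U=YU$ now shows that the real function $U/\varphi(w)$ is a constant $c$. We divide by $C_1y^a$ and let $r\to1$ in each Fourier coefficient. By \eqref{connection},
\[
u(\theta)=c\,(1-|g|^2)^a\,|1-ge^{ik\theta}|^{-2a}=c\,K_{\bar g}(k\theta)^a .
\]
These are the functions \eqref{kbubble}. Conversely, such a function lies in $X_k$ because it is $2\pi/k$-periodic, and it satisfies $(u,L_ku)=c^2\|K_{\bar g}^a\|^2=c^2=\|u\|_p^2$. Since $(1-t)^{-a}$ has positive Taylor coefficients, we also note that
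\begin{equation}\label{nonvanishing}
\text{a nonconstant function \eqref{kbubble} has }\hat u(n)\ne0\text{ for all }n\in k\Z .
\end{equation}

Now let $k\ge2$ and write $R_k(u)=(u,L_ku)-\|u\|_p^2\ge0$. Then
\begin{equation}\label{decomp}
\delta(u)=R_k(u)+\sum_{n\ne0}\Big(1-\frac{\alpha(|n|/k)}{\alpha(|n|)}\Big)\alpha(|n|)|\hat u(n)|^2 .
\end{equation}
By Lemma \ref{lem alpha}, the bracket is positive, strictly increasing in $|n|$, and equal to $c_k$ for $|n|=k$. This gives \eqref{stab k}. Equality there forces $R_k(u)=0$ and $\hat u(2k)=0$, so $u$ is constant by \eqref{nonvanishing}. The constant is optimal by \eqref{ck}, because $1+\eps\cos k\theta\in X_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm toeplitz}]
By homogeneity we may assume $\|T_k(\sigma)\|_{\rm op}=1$. By the Carath\'eodory--Toeplitz theorem \cite{GrSz,Si}, every positive semidefinite Toeplitz matrix of size $k$ equals $T_k(\tau)$ for some finite measure $\tau\ge0$ on $\sph$. We apply this to $I-T_k(\sigma)$. Let $\sigma_r$ and $\tau_r$ be the Poisson integrals of $\sigma$ and $\tau$ at radius $r<1$. Then $\sigma_r+\tau_r$ is admissible, so Proposition \ref{prop key} gives
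\[
\int_{\sph}\sigma_r^{2s}u^2\le\int_{\sph}(\sigma_r+\tau_r)^{2s}u^2\le(u,L_ku).
\]
It remains to let $r\to1$.
\end{proof}

\section{Proof of Theorem \ref{thm BE}, parts (i) and (ii)}

The optimality of the constants follows from \eqref{ck}, \eqref{dist} and Lemma \ref{lem m}. To prove the bounds we must deal with the frequencies $0<|n|<k$, for which the bracket in \eqref{decomp} is smaller than $c_k$. For $k=2$, the right side of \eqref{key} makes up for this loss.

\begin{lemma}\label{lem first mode}
Every $u\in X_2$ satisfies $R_2(u)\ge\frac{4s}9\,\alpha(\frac12)\,|\hat u(1)|^2$.
\end{lemma}

\begin{proof}
Let $\|u\|_p=1$ and use the notation of the previous section with $k=2$ and $\sigma=|u|^p$. Put
\[
W=\partial U-YU,\qquad Z=\partial U-A\xi_1U=W+B\xi_2U .
\]
Since $\xi_1(0)=0$, we have $Z(0)=\partial U(0)=\gamma_{1/2}\,\hat u(1)$. Using \eqref{pde U}, \eqref{xi}, \eqref{riccati} and $\db U=\bar Z+A\bar\xi_1U$, we compute
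\begin{align*}
\db Z&=-A\xi_1\bar Z+N\xi_1\bar\xi_2U-\big(\lambda+x(\dot A+A^2)-A\big)e_1U\\
&=-\xi_1\,\overline{\big(AW+(AB-N)\xi_2U\big)} .
\end{align*}
By Lemma \ref{lem ode}, $A<\frac12$, $|AB-N|\le B$ and $B^2|\xi_2|^2\le Ge_2$. Moreover $|\xi_1|\le\sqrt{e_1}=2|z|/(1-|z|^4)$. So the Cauchy--Schwarz inequality gives
\[
|Z|\le\sqrt2\,H,\qquad|\db Z|\le\frac{\sqrt5\,|z|}{1-|z|^4}\,H .
\]
The Cauchy--Pompeiu formula for $(r^2-|z|^2)Z$ on the disc of radius $r<1$ reads
\[
r^2Z(0)=\frac1\pi\int_{|z|<r}\Big(Z-\frac{r^2-|z|^2}{z}\,\db Z\Big)\,d^2z .
\]
We let $r\to1$ and use $\frac1\pi\int_\D(1+|z|^2)^{-2}d^2z=\frac12$ to obtain
\[
|Z(0)|\le\frac1\pi\int_\D\Big(\sqrt2+\frac{\sqrt5}{1+|z|^2}\Big)H\,d^2z
\le\Big(\sqrt2+\sqrt{5/2}\Big)\Big(\frac1\pi\int_\D H^2\,d^2z\Big)^{1/2}.
\]
Since $(\sqrt2+\sqrt{5/2})^2=\frac92+2\sqrt5<9$, Proposition \ref{prop key} yields
\[
R_2(u)\ge\frac{\pi\tan\pi s}{9}\,\gamma_{1/2}^2\,|\hat u(1)|^2 .
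\]
Finally, by the reflection formula for the Gamma function,
\[
\pi\tan(\pi s)\,\gamma_{1/2}^2=4\tan(\pi s)\,\frac{\Gamma(1+s)^2}{\Gamma(\frac12+s)^2}=4s\,\alpha(\tfrac12).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem gamma}
We have $\displaystyle\Big(1-\frac{2s}9\Big)\frac{\alpha(1/2)}{\alpha(1)}<\frac{\alpha(1)}{\alpha(2)}$.
\end{lemma}

\begin{proof}
Since $\frac1{1+t}\ge\frac{3-t}4$ on $[0,1]$, for $|\tau|<\frac12$ we have
\[
\psi(\tfrac32+\tau)-\psi(1+\tau)=2\int_0^1\frac{t^{1+2\tau}}{1+t}\,dt\ge\frac{3}{4(1+\tau)}-\frac1{4(\frac32+\tau)} .
\]
Also $\psi(\frac52+\tau)-\psi(\frac32+\tau)=(\frac32+\tau)^{-1}$. Therefore
\begin{align*}
\log\frac{\alpha(\frac12)\alpha(2)}{\alpha(1)^2}&=\int_{-s}^s\big(\psi(1+\tau)+\psi(\tfrac52+\tau)-2\psi(\tfrac32+\tau)\big)\,d\tau\\
&\le\frac52\artanh\frac{2s}3-\frac32\artanh s\le\frac s6 .
\end{align*}
The last step holds because all Taylor coefficients after the linear one are nonpositive. The claim follows from $(1-\frac{2s}9)e^{s/6}\le e^{-s/18}<1$.
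\end{proof}

\begin{proof}[Proof of Theorem \ref{thm BE}(i)]
We insert Lemma \ref{lem first mode} in \eqref{decomp} and use $|\hat u(-1)|=|\hat u(1)|$. For every $u\in X_2$ this gives
\begin{equation}\label{remainder}
\delta(u)\ge c_2\|u-\hat u(0)\|^2+\kappa\sum_{n\ne0,\pm2}\alpha(|n|)|\hat u(n)|^2,
\end{equation}
where
\[
\kappa=\frac{\alpha(1)}{\alpha(2)}-\max\Big\{\Big(1-\frac{2s}9\Big)\frac{\alpha(1/2)}{\alpha(1)},\ \frac{\alpha(3/2)}{\alpha(3)}\Big\}.
\]
By Lemmas \ref{lem alpha} and \ref{lem gamma}, $\kappa>0$. Suppose that $\delta(u)=c_2\|u-\hat u(0)\|^2$. Then $\hat u(n)=0$ for $n\ne0,\pm2$. Thus equality holds in \eqref{stab k} with $k=2$, and $u$ is constant.
\end{proof}

The statement about minimizing sequences in K\"onig's conjecture also follows. If $u_j\in X_2$, $\|u_j\|=1$ and $\mathcal E(u_j)\to c_2$, then $\delta(u_j)-c_2\|u_j-\hat u_j(0)\|^2\to0$. By \eqref{remainder} the sequence is relatively compact, and by (i) all its limit points are constants.

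\begin{proof}[Proof of Theorem \ref{thm BE}(ii)]
Let $u_j\in X_k$ be nonconstant with $\|u_j\|=1$ and $\dist(u_j,\mathcal M)\to0$. It suffices to show that $\widetilde{\mathcal E}(u_j)>c_k$ for large $j$. After changing signs, $\|u_j-K_{b_j}^a\|\to0$ for some $b_j\in\D$. Then $|u_j|^p-K_{b_j}\to0$ in $L^1$. Comparing first moments gives $b_j\to0$, so $u_j\to1$ in $H^s$.

Let $v_j$ be the part of $u_j$ with frequencies in $k\Z$. Then $v_j\to1$, and $|v_j|^p$ is $2\pi/k$-periodic. The map $u\mapsto|u|^p$ is $C^1$ from $L^p$ to $L^1$, and its derivative at $1$ is multiplication by $p$. Hence, for $0<|n|<k$,
\[
0=\int_{\sph}\big(|u_j|^p-|v_j|^p\big)e^{-in\theta}=p\,\hat u_j(n)+o(1)\|u_j-v_j\| .
\]
Let $u_j^-$ and $u_j^+$ be the parts of $u_j$ with frequencies $0<|n|<k$ and $|n|>k$, respectively. Since $\|u_j-v_j\|\le\|u_j^-\|+\|u_j^+\|$, we obtain $\|u_j^-\|\le o(1)\|u_j^+\|$. By \eqref{decomp} and Lemma \ref{lem alpha}, there is $c>0$ such that for large $j$
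\[
\delta(u_j)-c_k\|u_j-\hat u_j(0)\|^2\ge R_k(u_j)+2c\|u_j^+\|^2-\|u_j^-\|^2\ge R_k(u_j)+c\|u_j^+\|^2 .
\]
By Theorem \ref{thm main} and \eqref{nonvanishing}, the two nonnegative terms on the right cannot both vanish.
\end{proof}

\section{A family of test functions for large $k$}

We prove the remaining part of Theorem \ref{thm BE} by letting the parameter of the optimizers \eqref{kbubble} vary along the circle. This creates low frequencies in $u$, although $|u|^p$ has none.

\begin{proof}[Proof of Theorem \ref{thm BE}(iii)]
For small $\eps>0$ let $g(z)=\eps(1+z^2+z^4)$, so that
\[
\int_{\sph}|g|^2=3\eps^2,\qquad\int_{\sph}|g|^4=19\eps^4 .
\]
Define
\[
\Phi(\theta,t)=\Big(\frac{1-|g(e^{i\theta})|^2}{|1-e^{it}g(e^{i\theta})|^2}\Big)^a=\sum_{l\in\Z}\Phi_l(\theta)e^{ilt},
\qquad u_k(\theta)=\Phi(\theta,k\theta).
\]
On the circle, $u_k^p=\re\frac{1+z^kg}{1-z^kg}$. So $u_k$ is a nonconstant element of $X_k$ with $\|u_k\|_p=1$. By \eqref{dist}, the inequality $\mathcal E(u_k)<c_k$ is equivalent to
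\[
J_k:=\frac{\alpha(1)}{\alpha(k)}\|u_k\|^2+c_k\,m(u_k)^2<1 .
\]

We first fix $\eps$ and let $k\to\infty$. For fixed $n,l\in\Z$, the ratio $\alpha(|n+kl|)/\alpha(k)$ tends to $|l|^{2s}$, and it is bounded by $C(1+|n|+|l|)$ uniformly in $k$. The Fourier coefficients of the smooth function $\Phi$ decay rapidly. Hence
\[
\frac{\|u_k\|^2}{\alpha(k)}\to\sum_{l\ne0}|l|^{2s}\int_{\sph}|\Phi_l|^2 .
\]
The $u_k$ are uniformly bounded and converge weak-$*$ in $L^\infty$ to $\Phi_0$. By the first part of Lemma \ref{lem m}, $m(u_k)\to m(\Phi_0)$. The function $\Phi_0$ is $\pi$-periodic and uniformly close to $1$. So for small $\eps$, the second part of that lemma gives $m(\Phi_0)=\int_{\sph}\Phi_0$. For each $\theta$, the function $\Phi(\theta,\cdot)$ is a normalized bubble, and thus $\sum_l\alpha(|l|)|\Phi_l(\theta)|^2=1$. Since $c_k\to1$, we arrive at
\begin{equation}\label{limit}
\lim_{k\to\infty}J_k-1=\sum_{|l|\ge2}\big(\alpha(1)|l|^{2s}-\alpha(|l|)\big)\int_{\sph}|\Phi_l|^2
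-\int_{\sph}\Big(\Phi_0-\int_{\sph}\Phi_0\Big)^2 .
\end{equation}

Now we expand in $\eps$. The binomial series gives
\[
\Phi_0=1-\lambda|g|^2+O(\eps^4),\qquad|\Phi_{\pm2}|=\frac{a(1+a)}2|g|^2+O(\eps^4),\qquad|\Phi_l|\le C|g|^{|l|}.
\]
So the right side of \eqref{limit} equals
\[
\Big(\frac{19}2\,a^2(1+a)^2\big(2^{2s}\alpha(1)-\alpha(2)\big)-10\lambda^2\Big)\eps^4+O(\eps^6).
\]
From $2^{2s}\le1+2s=2-2a$ we get
\[
2^{2s}\alpha(1)-\alpha(2)\le\frac{1-a}{a}\Big(2-2a-\frac{2-a}{1+a}\Big)=\frac{(1-a)(1-2a)}{1+a}\le\frac{(1-a)^2}{(1+a)^2}.
\]
Therefore $\lim_kJ_k\le1-\frac12\lambda^2\eps^4+O(\eps^6)$. For a fixed small $\eps$ this is less than $1$, and so $\mathcal E(u_k)<c_k$ for all large $k$.
\end{proof}

\end{document}
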